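\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\frkg}{\mathfrak g}
\newcommand{\frkh}{\mathfrak h}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\triangleright}
\newcommand{\pat}{\partial_t}
\newcommand{\pas}{\partial_s}
\newcommand{\pau}{\partial_u}
\newcommand{\vm}{\cdot_{\mathrm v}}
\newcommand{\hmul}{\cdot_{\mathrm h}}
\newcommand{\pg}[1]{\langle #1\rangle}
\newcommand{\Int}[1]{\tau_2({\textstyle\int}#1)}
\newcommand{\Pq}{P_2\frkh/{\sim}}

\begin{document}
\title{A short proof that the two integrations of a strict Lie 2-algebra agree}
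\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite-dimensional strict Lie 2-algebra has two integrations: a crossed module of simply connected Lie groups, and the 2-group of Getzler and Henriques. Sheng and Zhu proved that an explicit morphism between them is a Morita equivalence. We give a short proof of their theorem. It rests on one formula, which expresses the cells of the second 2-group through a group-valued function and a 1-form, constrained only on the boundary. The integration of non-strict morphisms follows as an application.
\end{abstract}

\section{Introduction}

The passage from Lie algebras to Lie groups has been extended to many more general infinitesimal objects. For an $L_\infty$-algebra $\frkh$, Getzler \cite{Ge} and Henriques \cite{He} use a simplicial space $\int\frkh$ whose simplices are flat $\frkh$-valued differential forms. If $\frkh$ is a strict Lie 2-algebra, the truncation $\Int\frkh$ is a 2-group whose objects are paths.

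Such an $\frkh$ is also a crossed module $\delta:\frkh_1\to\frkh_0$, and Lie's theorems turn it into a crossed module $H_1\to H_0$ of simply connected Lie groups. Sheng and Zhu \cite{SZ} constructed a morphism $\Psi$ from the first integration to the second and proved that it is a Morita equivalence. We give a simpler proof of this theorem, for the same $\Psi$ and with the same $C^2$ cells and boundary conditions. As in \cite{SZ}, $\frkh$ is any finite-dimensional strict Lie 2-algebra.

The proof in \cite{SZ} manipulates the flatness equations component by component. One long computation shows that $\Psi$ is homotopy invariant. An inverse is then built from several choices, and a second long computation and a further homotopy show that the choices do not matter. We solve the equations instead. Every cell has the form
\[
\pg{g,\phi}=\Big(dg\,g^{-1}+\Ad_g\delta\phi,\ \ g\act\big(d\phi-\tfrac12[\phi,\phi]\big)\Big),
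\]
where $g$ is an $H_0$-valued function and $\phi$ is an $\frkh_1$-valued 1-form. Conversely, every such expression is flat, by the ordinary Bianchi identity. Homotopy invariance can then be read off from one face of the cube. To construct a cell with given boundary, it suffices to extend $g$ and $\phi$ to the interior, where they have no equation to satisfy. Both computations disappear.

The formula itself is not new. Up to conventions it says that a flat 2-connection is pure gauge. This is the higher Poincar\'e lemma of Demessie and S\"amann \cite{DS}, who build on Voronov \cite{Vo}; see also \cite{Ga}. We prove the version that we need in a few lines, from a special case of their initial value problem. Our contribution is to reduce the whole comparison theorem to it. From \cite{SZ} we keep the definition of $\Psi$ and the ideas of using $\pi_2(H_0)=0$, uniqueness for ordinary differential equations, reparametrization and linear interpolation, but we assume none of the lemmas of that paper. On arrows, $\Psi$ is a form of the surface holonomy studied in \cite{FP,SW}. Related comparison theorems are found in \cite{BGNT} for nilpotent differential graded Lie algebras and in \cite{FT} for complete ones; those hypotheses exclude a general $\frkh$.

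In the last section we recover the application made in \cite{SZ}, the integration of non-strict morphisms. Noohi \cite{No} treats that problem by a different method.

\section{Equivalence of the Integrations}

We write $I=[0,1]$ and use matrix notation for translations in Lie groups. Restricting a form to a face of a cube always means pulling it back. For a Lie algebra valued 1-form $\theta$ we put $F(\theta)=d\theta-\frac12[\theta,\theta]$. Besides the basic theory of ordinary differential equations with parameters, we use two classical facts about a finite-dimensional Lie group $G$ with Lie algebra $\frkg$.
\begin{itemize}
\item (Maurer--Cartan) A $\frkg$-valued 1-form $\theta$ of class $C^2$ on a cube satisfies $F(\theta)=0$ if and only if $\theta=dh\,h^{-1}$ for a $G$-valued map $h$. This map is $C^3$, and it is unique if we require $h(0)=1$.
\item (\'E.~Cartan) $\pi_2(G)=0$.
\end{itemize}

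\subsection{Background on Lie 2-algebras}

We regard a strict Lie 2-algebra $\frkh$ as a {\bf crossed module of Lie algebras} \cite{BC}. It consists of a Lie algebra morphism $\delta:\frkh_1\to\frkh_0$ and an action $\act$ of $\frkh_0$ on $\frkh_1$ by derivations, with
\[
\delta(v\act m)=[v,\delta m],\qquad \delta m\act n=[m,n].
\]

\begin{defi}
A {\bf flat pair} $(A,B)$ on a cube consists of an $\frkh_0$-valued 1-form $A$ and an $\frkh_1$-valued 2-form $B$, both at least $C^1$, such that
\[
F(A)=\delta B,\qquad dB=A\act B.
\]
\end{defi}

On $I^3$, with coordinates $(t,s,u)$, we write
\[
A=a\,dt+b\,ds+c\,du,\qquad B=z\,dt\wedge ds+y\,dt\wedge du+x\,ds\wedge du.
\]
Flatness then reads
\begin{align}
\pat b-\pas a&=[a,b]+\delta z,\label{eq:b}\\
\pat c-\pau a&=[a,c]+\delta y,\label{eq:c}\\
\pas c-\pau b&=[b,c]+\delta x,\label{eq:bc}\\
\pat x-\pas y+\pau z&=a\act x-b\act y+c\act z.\label{eq:x}
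\end{align}
On $I^2$ only $a,b,z$ and equation \eqref{eq:b} are present.

\subsection{Background on the two 2-groups}

A {\bf Lie 2-group} is a coherent 2-group \cite{BL} whose objects and arrows form Banach manifolds and whose structure maps are smooth. A {\bf morphism} is a smooth monoidal functor preserving the unit. The morphisms below have the identity as their monoidal constraint. For these, the coherence conditions say that associators and unit constraints are preserved.

Let $H_0,H_1$ be the connected, simply connected Lie groups of $\frkh_0,\frkh_1$. We keep the symbols $\delta$ and $\act$ for the integrated morphism and for the integrated actions of $H_0$ on $\frkh_1$ and $H_1$. Then
\[
\delta(g\act k)=g\,\delta(k)\,g^{-1},\qquad \delta(k)\act k^\dag=k\,k^\dag k^{-1}.
\]
In the strict Lie 2-group $H_0\ltimes H_1\rightrightarrows H_0$, the arrow $(g,k)$ goes from $g$ to $\delta(k)g$, and the vertical and horizontal products are
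\begin{equation}\label{eq:products}
(\delta(k)g,k^\dag)\vm(g,k)=(g,k^\dag k),\qquad
(g,k)\hmul(g^\dag,k^\dag)=\big(gg^\dag,\,k\,(g\act k^\dag)\big).
\end{equation}

For $\Int\frkh$ we use the model in which the theorem of \cite{SZ} is stated. Its space of objects is $P_1\frkh=C^2(I,\frkh_0)$.

\begin{defi}
A {\bf bigon} from $a_0$ to $a_1$ is a $C^2$ flat pair $\omega$ on $I^2$ with $a(-,0)=a_0$, $a(-,1)=a_1$, and $b=z=0$ at $t=0,1$. The set of bigons is $P_2\frkh$. We write $\omega^0\sim\omega^1$ if there is a {\bf homotopy} between them, that is, a $C^2$ flat pair on $I^3$ which restricts to $\omega^i$ on $u=i$ and satisfies
\begin{itemize}
\item[(H1)] $c=x=y=z=0$ at $t=0,1$;
\item[(H2)] $c=y=0$ and $\pau a=0$ at $s=0,1$;
\item[(H3)] $x=0$ at $s=0,1$.
\end{itemize}
\end{defi}

For a homotopy, \eqref{eq:bc} and (H1) give $\pau b=0$, hence $b=0$, at $t=0,1$. So \emph{bigons and homotopies restrict to zero on the faces $t=0$ and $t=1$.}

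Fix a smooth nondecreasing function $\chi:I\to I$ which is $0$ near $0$ and $1$ near $1$. To concatenate two paths or bigons in a variable $r$, we pull them back by $\chi(2r)$ and $\chi(2r-1)$ to the two halves of $I$, the right-hand factor coming first. The result is again $C^2$. For paths we denote this operation by $\odot$.

The 2-group $\Int\frkh$ is $\Pq\rightrightarrows P_1\frkh$. Its products $\vm$ and $\hmul$ are concatenation in $s$ and in $t$, its unit is the zero path, and its inversion reverses $t$. Its structural arrows (identities, associator, unit constraints, unit and counit of inversion) come from homotopies of parametrizations of paths, so they are represented by bigons with $z=0$.

\begin{lem}\label{lem:H3}
If a $C^2$ flat pair on $I^3$ restricts to bigons $\omega^i$ on $u=i$ and satisfies {\rm(H1)} and {\rm(H2)}, then $\omega^0\sim\omega^1$.
\end{lem}
\begin{proof}
Its pullback by $(t,\chi(s),u)$ also satisfies (H3), since $x$ acquires the factor $\chi'(s)$. So $\omega^0_\chi\sim\omega^1_\chi$, where $\omega_\chi$ denotes the pullback of $\omega$ by $(t,\chi(s))$. Moreover $\omega\sim\omega_\chi$ for every bigon $\omega$: pull $\omega$ back to $I^3$ by $(t,(1-u)s+u\chi(s))$. The result has $x=0$, and its components $c,y$ are $\chi(s)-s$ times the reparametrized $b,z$, so it satisfies (H1)--(H3).
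\end{proof}

\subsection{The equivalence}

For a $C^2$ path $a$ in $\frkh_0$ or $\frkh_1$, let $\gamma_a$ be the $C^3$ path in $H_0$ or $H_1$ with $\dot\gamma_a\gamma_a^{-1}=a$ and $\gamma_a(0)=1$. It depends smoothly on $a$. Put $[a]=\gamma_a(1)$, so that $[a\odot a^\dag]=[a][a^\dag]$. For a bigon $\omega$ from $a_0$ to $a_1$, let $\Delta b:I^2\to\frkh_1$ solve
\begin{equation}\label{eq:Db}
\pat\Delta b=a\act\Delta b-z,\qquad \Delta b(0,s)=0,
\end{equation}
and put $\beta=\Delta b(1,-)$. The maps of Sheng and Zhu are
\[
\Psi_0(a)=[a]\in H_0,\qquad \Psi_1(\omega)=\big([a_0],[\beta]\big)\in H_0\ltimes H_1.
\]

We study them by solving the flatness equations. For an $H_0$-valued map $g$ and an $\frkh_1$-valued 1-form $\phi$ on a cube, both $C^2$, put
\[
\pg{g,\phi}=\big(dg\,g^{-1}+\Ad_g\delta\phi,\ \ g\act F(\phi)\big).
\]
This construction commutes with restriction to faces. The pair $\pg{g,\phi}$ is always $C^1$, and it is $C^2$ if $g$ is $C^3$ and $d\phi$ is $C^2$.

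\begin{lem}\label{lem:flat}
The pair $\pg{g,\phi}$ is flat. It is zero if and only if
\begin{equation}\label{eq:zero}
\phi=dh\,h^{-1},\qquad g=g_0\,\delta(h)^{-1}
\end{equation}
for a constant $g_0\in H_0$ and an $H_1$-valued $C^3$ map $h$ with $h(0)=1$.
\end{lem}
\begin{proof}
For $g=1$, flatness consists of the identity $F(\delta\phi)=\delta F(\phi)$ and the Bianchi identity $dF(\phi)=[\phi,F(\phi)]=\delta\phi\act F(\phi)$. The gauge transformation $(A,B)\mapsto(dg\,g^{-1}+\Ad_gA,\,g\act B)$ acts on $F(A)-\delta B$ by $\Ad_g$ and on $dB-A\act B$ by $g\act$, so it preserves flatness.

The second component of $\pg{g,\phi}$ vanishes exactly when $\phi=dh\,h^{-1}$. The first component is then $d(g\,\delta(h))\,(g\,\delta(h))^{-1}$, which vanishes exactly when $g\,\delta(h)$ is constant.
\end{proof}

On $I^2$ or $I^3$, call $(g,\phi)$ {\bf normalized} if $\phi$ has no $dt$-component, and $g=1$, $\phi=0$ at $t=0$. Then $\pg{g,\phi}$ restricts to zero on $t=0$, and its components involving $dt$ are
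\begin{equation}\label{eq:dt}
a=\pat g\,g^{-1},\qquad z\,ds+y\,du=g\act\pat\phi .
\end{equation}

\begin{lem}\label{lem:normal}
Every bigon and every homotopy equals $\pg{g,\phi}$ for a unique normalized $(g,\phi)$. The map $g$ is $C^3$.
\end{lem}
\begin{proof}
Given $a,y,z$, the equations \eqref{eq:dt} have a unique normalized solution $(g,\phi)$, and it is $C^2$. The given pair $(A,B)$ and $\pg{g,\phi}$ are both flat, they have the same $a,y,z$, and both have $b=c=x=0$ at $t=0$. Now \eqref{eq:b} and \eqref{eq:c} are linear ordinary differential equations in $t$ for $b$ and $c$, so the two pairs have the same $b$ and $c$. Then \eqref{eq:x} is such an equation for $x$, so they have the same $x$. Finally, $dg\,g^{-1}=A-\Ad_g\delta\phi$ is $C^2$.
\end{proof}

A bigon or homotopy also restricts to zero on $t=1$. On that face $(g,\phi)$ therefore has the form \eqref{eq:zero}, with $g_0=[a_0]$ and a unique $h$. We call $(g,\phi,h)$ the {\bf potential} of the bigon or homotopy.

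For a bigon, \eqref{eq:dt} shows that the solution of \eqref{eq:Db} is given by $\Delta b\,ds=-g\act\phi$. On $t=1$ this becomes
\[
\beta\,ds=-\big([a_0]\,\delta(h)^{-1}\big)\act(dh\,h^{-1})=-[a_0]\act(h^{-1}dh)=[a_0]\act\big(d(h^{-1})\,h\big).
\]
Together with \eqref{eq:zero}, it yields
\begin{equation}\label{eq:hol}
\gamma_\beta(s)=[a_0]\act h(s)^{-1},\qquad g(1,s)=\delta(\gamma_\beta(s))\,[a_0].
\end{equation}

\begin{lem}\label{lem:inv}
The map $\Psi_1$ descends to $\Pq$.
\end{lem}
\begin{proof}
Let $(g,\phi,h)$ be the potential of a homotopy from $\omega^0$ to $\omega^1$. At $s=0,1$ we have $y=0$, so $\phi(\pau)=0$ by \eqref{eq:dt}, and so $\pau h=0$. Thus $h(0,u)=1$, which shows that $(g,\phi,h)$ restricts on $u=i$ to the potential of $\omega^i$. Also $h(1,0)=h(1,1)$, and \eqref{eq:hol} gives $\Psi_1(\omega^0)=\Psi_1(\omega^1)$.
\end{proof}

To construct potentials we need a standard smoothing statement. We include a proof, by Coons--Gordon interpolation \cite{Go}, because cubes have corners.

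\begin{lem}\label{lem:fill}
Let $G$ be $H_0$ or $H_1$ and let $1\le n\le3$. Every map $f:\partial I^n\to G$ which is $C^3$ on each closed face has a $C^3$ extension to $I^n$. Locally in $f$, the extension can be chosen to depend smoothly on $f$.
\end{lem}
\begin{proof}
Since $\pi_{n-1}(G)$ is trivial, there is a continuous extension $\tilde f$. Embed $G$ in $\mathbb R^m$, and let $R$ be a smooth retraction of a neighbourhood onto $G$. For $v:I^n\to\mathbb R^m$, let $L_iv$ be affine in the $i$-th variable and agree with $v$ where that variable is $0$ or $1$. The operators $L_i$ commute. Put $Q=\prod_i(1-L_i)$. Then $Qv$ vanishes on $\partial I^n$. Expanding the product gives $v-Qv=E(v|_{\partial I^n})$, where the linear operator $E$ is a sum of restrictions to boundary faces multiplied by polynomials.

Choose a polynomial map $p$ uniformly close to $\tilde f$. Then $Ef+Qp=\tilde f+Q(p-\tilde f)$ is $C^3$, extends $f$, and is uniformly close to $\tilde f$. The required extension is $R\circ(Ef+Qp)$, and the same $p$ serves for all nearby $f$.
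\end{proof}

As in \cite{SZ}, a morphism $C\to C'$ of Lie 2-groups is a {\bf hypercover} if $C_0\to C_0'$ is a surjective submersion and $C_1\to C_1'\times_{C_0'\times C_0'}(C_0\times C_0)$ is a diffeomorphism. Lie 2-groups joined by a span of hypercovers are {\bf Morita equivalent}.

\begin{thm}[Sheng--Zhu]\label{thm:main}
Let $\frkh$ be a finite-dimensional strict Lie 2-algebra. Then $\Pq$ is a Banach manifold, $\Int\frkh$ is a Lie 2-group, and
\[
\Psi=(\Psi_0,\Psi_1,\Psi_2=\id):\ \big(\Pq\rightrightarrows P_1\frkh\big)\longrightarrow\big(H_0\ltimes H_1\rightrightarrows H_0\big)
\]
is a hypercover. In particular, the two integrations are Morita equivalent.
\end{thm}

\begin{rmk}\label{rmk:quotient}
The manifold structure will be the quotient structure, in the following sense: smooth families of bigons project to smooth maps into $\Pq$, and the projection has smooth local sections. Here a family of bigons is smooth if it is smooth as a map into the Banach space of all $C^2$ triples $(a,b,z)$. These two properties determine the structure uniquely.
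\end{rmk}

We treat multiplicativity, bijectivity and smoothness in turn.

\begin{lem}\label{lem:morphism}
$\Psi$ is a morphism of the underlying 2-groups. It sends all structural arrows to identities.
\end{lem}
\begin{proof}
By \eqref{eq:hol} we have $[a_1]=g(1,1)=\delta([\beta])[a_0]$, so $\Psi$ respects sources and targets. Clearly $\Psi_0(0)=1$. If $z=0$ then $\beta=0$, which proves the second assertion and hence the coherence conditions.

Let $\omega,\omega^\dag$ be bigons with associated paths $\beta,\beta^\dag$. If $\omega^\dag\vm\omega$ is defined, its associated path is $\beta^\dag\odot\beta$, and $[\beta^\dag\odot\beta]=[\beta^\dag][\beta]$. For $\omega\hmul\omega^\dag$, we solve \eqref{eq:Db} first across $\omega^\dag$, arriving at $\beta^\dag$, and then across $\omega$ with this initial value. The second solution is $\Delta b+g\act\beta^\dag$. By \eqref{eq:hol}, its final value is
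\[
\beta+\Ad_{\gamma_\beta}\big([a_0]\act\beta^\dag\big)=\dot\kappa\,\kappa^{-1},
\qquad\text{where }\ \kappa=\gamma_\beta\,\big([a_0]\act\gamma_{\beta^\dag}\big).
\]
Since $\kappa(0)=1$ and $\kappa(1)=[\beta]\,([a_0]\act[\beta^\dag])$, both products agree with \eqref{eq:products}.
\end{proof}

The fibre product in the definition of a hypercover is, in our case,
\[
\Gamma=\big\{(a_0,a_1,k)\in P_1\frkh\times P_1\frkh\times H_1\ :\ [a_1]=\delta(k)[a_0]\big\}.
\]

\begin{pro}\label{pro:bij}
The map $\varpi:\Pq\to\Gamma$, $\omega\mapsto(a_0,a_1,[\beta])$, is bijective.
\end{pro}
\begin{proof}
\emph{Surjectivity.} Let $(a_0,a_1,k)\in\Gamma$. By Lemma \ref{lem:fill}, choose a $C^3$ path $h(s)$ in $H_1$ from $1$ to $[a_0]^{-1}\act k^{-1}$, and then a $C^3$ map $g:I^2\to H_0$ with
\begin{equation}\label{eq:sides}
g|_{t=0}=1,\qquad g|_{t=1}=[a_0]\,\delta(h)^{-1},\qquad g|_{s=0}=\gamma_{a_0},\qquad g|_{s=1}=\gamma_{a_1}.
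\end{equation}
These values match at the corners because $[a_1]=\delta(k)[a_0]$. Put
\begin{equation}\label{eq:section}
\omega=\pg{g,\ \chi(t)\,dh\,h^{-1}}.
\end{equation}
This pair is $C^2$. By Lemma \ref{lem:flat} it is flat and has $b=0$ at $t=0,1$. By \eqref{eq:dt} it has $z=0$ at $t=0,1$ and goes from $a_0$ to $a_1$. So it is a bigon, and $[\beta]=k$ by \eqref{eq:hol}.

\emph{Injectivity.} Let $\omega^0,\omega^1$ have the same image $(a_0,a_1,k)$, and let $(g^i,\phi^i,h^i)$ be their potentials. By \eqref{eq:hol}, $h^0(1)=h^1(1)$. Lemma \ref{lem:fill} gives a $C^3$ map $h:I^2\to H_1$ with
\[
h(s,i)=h^i(s),\qquad h(0,u)=1,\qquad h(1,u)=h^0(1).
\]
Using this $h$, prescribe $g$ on four faces of $I^3$ by \eqref{eq:sides}, and on the other two by $g|_{u=i}=g^i$. The values match along the edges, because $(g^i,h^i)$ satisfies \eqref{eq:sides}. Extend $g$ to a $C^3$ map $I^3\to H_0$ by Lemma \ref{lem:fill}. This is the only use of $\pi_2(H_0)=0$.

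Next put $\rho^i=\phi^i-\chi(t)\,dh^i(h^i)^{-1}$. This form is a multiple of $ds$ and vanishes at $t=0,1$. By \eqref{eq:dt}, $\pat\rho^i$ is $C^2$ and also vanishes at $t=0,1$. Define
\[
\phi=\chi(t)\,dh\,h^{-1}+(1-u)\rho^0+u\rho^1,\qquad \Omega=\pg{g,\phi}.
\]
Then $(g,\phi)$ is normalized and restricts to $(g^i,\phi^i)$ on $u=i$, so $\Omega$ is a flat pair restricting to $\omega^i$. It is $C^2$, because $d\rho^i=dt\wedge\pat\rho^i$ and $d(dh\,h^{-1})=\frac12[dh\,h^{-1},dh\,h^{-1}]$ are $C^2$.

On $t=0,1$, the pair $\Omega$ restricts to zero by Lemma \ref{lem:flat}, so $c=x=0$. There we also have $\pat\phi=0$, so $y=z=0$ by \eqref{eq:dt}. This is (H1). At $s=0,1$ we have $\pau g=0$ and $\phi(\pau)=0$, so $c=y=0$ and $\pau a=0$. This is (H2). By Lemma \ref{lem:H3}, $\omega^0\sim\omega^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The smooth map $\Psi_0$ is onto because $H_0$ is connected. Its derivative at $a$, translated on the left to $\frkh_0$, is
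\[
v\longmapsto\int_0^1\Ad_{\gamma_a(t)}^{-1}v(t)\,dt,
\]
which has the bounded right inverse $\xi\mapsto\Ad_{\gamma_a}\xi$. So $\Psi_0$ is a surjective submersion, and $\Gamma$ is a Banach manifold. Give $\Pq$ the structure for which the bijection $\varpi$ is a diffeomorphism. It has the properties stated in Remark \ref{rmk:quotient}. Indeed, $[\beta]$ depends smoothly on $(a,z)$ by \eqref{eq:Db}, and \eqref{eq:section} gives smooth local sections by the last assertion of Lemma \ref{lem:fill}.

A map into $\Pq$ is now smooth exactly when its source, its target and its composite with $\Psi_1$ are smooth. On paths, concatenation and reversal are bounded linear maps. By Lemma \ref{lem:morphism}, $\Psi_1$ sends structural arrows to identities and preserves both products, and hence also both inversions. So all structure maps of $\Int\frkh$ are smooth. Thus $\Int\frkh$ is a Lie 2-group, and $\Psi$ is a smooth morphism satisfying both conditions for a hypercover.
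\end{proof}

\section{Application to Non-strict Morphisms}

A non-strict morphism $f:\frkg\to\frkh$ of strict Lie 2-algebras is an $L_\infty$-morphism, that is, a morphism of their Chevalley--Eilenberg algebras in the opposite direction. Its components are a chain map $(f_0,f_1)$ and a linear map $f_2:\wedge^2\frkg_0\to\frkh_1$. Our sign convention is $f_0[v,w]-[f_0v,f_0w]=\delta f_2(v,w)$. A {\bf generalized morphism} of Lie 2-groups is a span of morphisms whose left leg is a hypercover.

\begin{cor}[\cite{SZ}]
A non-strict morphism $f:\frkg\to\frkh$ of finite-dimensional strict Lie 2-algebras induces a generalized morphism
\[
(G_0\ltimes G_1\rightrightarrows G_0)\xleftarrow{\ \Psi\ }\Int\frkg\xrightarrow{\ f_*\ }\Int\frkh\xrightarrow{\ \Psi\ }(H_0\ltimes H_1\rightrightarrows H_0)
\]
between their simply connected crossed modules.
\end{cor}
\begin{proof}
Flat pairs are morphisms from the Chevalley--Eilenberg algebra to differential forms. Composition with $f$ therefore takes flat pairs to flat pairs. Explicitly,
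\[
f_*(A,B)=\big(f_0A,\ f_1B+\tfrac12f_2(A,A)\big).
\]
The additional terms in $z,y,x$ are $f_2(a,b)$, $f_2(a,c)$, $f_2(b,c)$, so the boundary conditions for bigons and homotopies are preserved. Since $f_*$ commutes with pullbacks, it preserves concatenations and structural arrows. It is smooth on paths and on families of bigons, hence on arrows by Remark \ref{rmk:quotient}. Now apply Theorem \ref{thm:main} to $\frkg$ and $\frkh$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J.~C. Baez and A.~S. Crans, Higher-dimensional algebra VI: Lie 2-algebras, \emph{Theory Appl. Categ.} 12 (2004).

\bibitem{BL} J.~C. Baez and A.~D. Lauda, Higher-dimensional algebra V: 2-groups, \emph{Theory Appl. Categ.} 12 (2004).

\bibitem{BGNT} P. Bressler, A. Gorokhovsky, R. Nest and B. Tsygan, Comparison of spaces associated to DGLA via higher holonomy, arXiv:1906.11977.

\bibitem{DS} G.~A. Demessie and C. S\"amann, Higher Poincar\'e lemma and integrability, \emph{J. Math. Phys.} 56 (2015); arXiv:1406.5342.

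\bibitem{FP} J. Faria Martins and R. Picken, On two-dimensional holonomy, \emph{Trans. Amer. Math. Soc.} 362 (2010); arXiv:0710.4310.

\bibitem{FT} Y. F\'elix and D. Tanr\'e, Realization of Lie algebras and classifying spaces of crossed modules, \emph{Algebr. Geom. Topol.} 24 (2024), 141--157.

\bibitem{Ga} A. Gastel, Canonical gauges in higher gauge theory, arXiv:1810.06278.

\bibitem{Ge} E. Getzler, Lie theory for nilpotent $L_\infty$-algebras, \emph{Ann. of Math.} 170 (2009), 271--301.

\bibitem{Go} W.~J. Gordon, Blending-function methods of bivariate and multivariate interpolation and approximation, \emph{SIAM J. Numer. Anal.} 8 (1971), 158--177.

\bibitem{He} A. Henriques, Integrating $L_\infty$-algebras, \emph{Compos. Math.} 144 (2008), 1017--1045.

\bibitem{No} B. Noohi, Integrating morphisms of Lie 2-algebras, \emph{Compos. Math.} 149 (2013), 264--294.

\bibitem{SW} U. Schreiber and K. Waldorf, Smooth functors vs.\ differential forms, \emph{Homology Homotopy Appl.} 13 (2011); arXiv:0802.0663.

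\bibitem{SZ} Y. Sheng and C. Zhu, Integration of Lie 2-algebras and their morphisms, \emph{Lett. Math. Phys.} 102 (2012); arXiv:1109.4002.

\bibitem{Vo} Th. Voronov, On a non-Abelian Poincar\'e lemma, \emph{Proc. Amer. Math. Soc.} 140 (2012); arXiv:0905.0287.

\end{thebibliography}
\end{document}
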